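# Relaxed Pareto Optimal and Envy-Free Matchings and the PCP Conjecture for PPAD

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-sided matching market with $n$ agents, an allocation is *$\varepsilon$-relaxed PO+EF* if no agent has envy above $\varepsilon$ and no Pareto improvement raises total welfare by $\varepsilon n$ or more. This paper proves the following.

- For all constants $\alpha,\delta>0$, the problem $(\alpha,\delta)$-GCircuit reduces to finding an $\varepsilon$-relaxed PO+EF allocation, for a constant $\varepsilon>0$. This solves Open Problem 2 of Braverman, Liu, Xue and Zhou.
- The reduction produces markets of bounded degree. It remains valid if envy is bounded only on average.
- For markets of bounded degree there is also a reduction in the other direction. So in such markets the problem is PPAD-hard for some constants if and only if the PCP conjecture for PPAD holds.

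## 1. Introduction

Hylland and Zeckhauser [8] showed that $n$ goods can always be assigned by lottery to $n$ unit-demand agents in a way that is Pareto optimal (PO) and envy-free (EF). Their allocation is a market equilibrium with equal budgets. Chen, Chen, Peng and Yannakakis [4] proved that this equilibrium is PPAD-hard to approximate to inverse polynomial accuracy. Braverman, Liu, Xue and Zhou [3] obtained hardness results for constant accuracy.

A designer needs only the two properties, and does not need prices or equal budgets. Tröbst and Vazirani [10] showed that finding an exact PO+EF allocation is still PPAD-hard. They also showed that Nash bargaining, which is a convex program, gives a Pareto optimal allocation that is envy-free within a factor of two. What happens when both properties are relaxed by a small constant?

This question is posed in [3, Section 1.3]. Open Problem 1 there asks whether finding an $\varepsilon$-relaxed PO+EF allocation is PPAD-hard for some constant $\varepsilon$. Open Problem 2 asks whether $(\alpha,\delta)$-GCircuit, in which a $\delta$ fraction of the gates may fail, reduces to it. The PCP conjecture for PPAD, due to Babichenko, Papadimitriou and Rubinstein [2], says that this circuit problem is PPAD-hard.

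We answer Open Problem 2 affirmatively (Theorem 9). This answers Open Problem 1 under the conjecture. We do not remove that assumption, but we show that it is necessary for markets of bounded degree, which include our hard instances (Theorem 10).

The difficulty is that a welfare loss of $\varepsilon n$ lets a constant fraction of the market be allocated badly. Errors in different parts of the market must therefore not accumulate. Linear programming duality splits the loss into nonnegative local terms. We give each gate its own unit of money and compare units only between adjacent gates. The correctness of a gate then depends on a bounded number of these terms.

Several ingredients have precedents.

- Envy-freeness and efficiency force equal budgets when there is a continuum of preferences; see Varian [11] and Ashlagi and Shi [1]. The finite version, with interpolating agents and a good that everyone ranks first, is from [10]. Lemma 7 is a local form of that argument that tolerates errors.
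- Our gates subtract by making an agent pay for an input before buying the output. This is also how hardness is proved for Fisher markets [6].
- Deligkas, Fearnley, Hollender and Melissourgos [7] proved a similar equivalence with the conjecture for a class of Fisher markets with approximately optimal bundles.

## 2. Models

Write $t_+=\max(t,0)$, and let $[t]$ be the point of $[0,1]$ nearest to $t$. All inputs and solutions are rational. All reductions are polynomial-time many-one reductions between search problems.

A *market* has $n$ agents, $n$ goods and utilities $u_{ij}\in[0,1]$. Agent $i$ *values* good $j$ if $u_{ij}>0$. The market has *degree* at most $D$ if each agent values at most $D$ goods and each good is valued by at most $D$ agents. A good that nobody values is *null*.

A *bundle* is a probability vector $y$ over the goods, and $u_i(y)=\sum_j u_{ij}y_j$. An *allocation* is a doubly stochastic matrix $x$, whose row $x_i$ is the bundle of agent $i$. The *envy* of $i$ and the *waste* of $x$ are
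$$e_i=\max_k u_i(x_k)-u_i(x_i),$$
$$G(x)=\max\Big\{\sum_i\big(u_i(y_i)-u_i(x_i)\big):\ y\text{ is an allocation and }u_i(y_i)\ge u_i(x_i)\text{ for all }i\Big\}.$$

Following [3], $x$ is *$\varepsilon$-relaxed PO+EF* if $e_i\le\varepsilon$ for all $i$ and $G(x)<\varepsilon n$. We call $x$ *weakly $\varepsilon$-relaxed* if $\sum_i e_i\le\varepsilon n$ and $G(x)\le\varepsilon n$. The first condition implies the second.

A *generalized circuit* [5, 9] consists of nodes and gates, and may have cycles. A gate has one output node and at most two input nodes. Each node is the output of at most one gate. Nodes take values in $[0,1]$. A gate with input values $a,b$ is *$\alpha$-satisfied* if its output is within $\alpha$ of the target below, whenever a target is specified.

| Gate | Target |
|---|---|
| constant, scaling, copy | $\zeta$, $\zeta a$, $a$, where $\zeta\in[0,1]$ is given |
| sum, difference | $[a+b]$, $[a-b]$ |
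| comparison | $1$ if $a<b-\alpha$; $0$ if $a>b+\alpha$ |
| or | $1$ if $\max(a,b)\ge1-\alpha$; $0$ if $\max(a,b)\le\alpha$ |
| and | $1$ if $\min(a,b)\ge1-\alpha$; $0$ if $\min(a,b)\le\alpha$ |
| not | $1$ if $a\le\alpha$; $0$ if $a\ge1-\alpha$ |

The problem *$(\alpha,\delta)$-GCircuit* asks for values that $\alpha$-satisfy all but a $\delta$ fraction of the gates. By the *PCP conjecture for PPAD* we mean that this problem is PPAD-hard for some constants $\alpha,\delta>0$. The statement in [2] also asks for a reduction of quasilinear size, which we do not require.

## 3. Duality for waste

Given weights $w_i$, prices $p_j$ and numbers $q_i$, define the *slacks*
$$s_{ij}=p_j+q_i-w_iu_{ij}.$$
Call $(w,p,q)$ *feasible* if all $w_i\ge1$ and all $s_{ij}\ge0$.

**Lemma 1.** *For every allocation $x$, the waste $G(x)$ is the minimum, over feasible $(w,p,q)$, of*
$$\sum_jp_j+\sum_iq_i-\sum_iw_iu_i(x_i)=\sum_{i,j}x_{ij}s_{ij}.$$
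*If the market has a null good, one can compute in polynomial time a minimizer in which $p,q\ge0$, identical goods have equal prices, and null goods have price zero.*

*Proof.* Take the dual of the linear program that defines $G(x)$. Use multipliers $q_i$ for the rows, $p_j$ for the columns, and $w_i-1\ge0$ for the constraints $u_i(y_i)\ge u_i(x_i)$. This gives the first claim.

Now take any minimizer. Give each class of identical goods the least price in that class. Then give the null goods the least price in the market. Both changes preserve feasibility and do not increase the objective. Finally, subtract the least price from every $p_j$ and add it to every $q_i$. The constraint for a null good now reads $q_i\ge0$. ∎

For such a minimizer, write
$$\beta_i=p\cdot x_i,\qquad s_i=\sum_jx_{ij}s_{ij}.$$
We call $\beta_i$ the *spending* of agent $i$. For every bundle $y$ we have $w_iu_i(y)-p\cdot y\le q_i$, and $q_i=w_iu_i(x_i)-\beta_i+s_i$. Hence
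$$w_i\big(u_i(y)-u_i(x_i)\big)\le p\cdot y-\beta_i+s_i. \tag{1}$$

For a class $g$ of identical goods, let $p(g)$ be its price and let $t(g)=\sum_i\sum_{j\in g}x_{ij}s_{ij}$. If $u_{ij}=0$, then $s_{ij}=p_j+q_i$. This has three consequences.

- **(S1)** Agent $i$ spends at most $s_i$ on goods that she does not value.
- **(S2)** If such goods make up at least half of her bundle, then $q_i\le2s_i$.
- **(S3)** If $p(g)>0$, the agents who do not value $g$ hold at most $t(g)/p(g)$ of it in total.

## 4. A normal form for circuits

A map $F:[0,1]^N\to[0,1]^N$ is *$(k,\Lambda)$-local* if each $F_v$ depends on at most $k$ listed coordinates, is $\Lambda$-Lipschitz in the maximum norm, and can be evaluated in polynomial time. An *$(\alpha,\delta)$-fixed point* is a point $z$ with $|z_v-F_v(z)|\le\alpha$ for all but $\delta N$ coordinates $v$.

A *subtraction circuit with denominator $m$* is a map of the form
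$$F_v(z)=\Big(c_v-\sum_{u\in I(v)}z_u\Big)_+,\qquad c_v\in\{0,\tfrac1m,\dots,1\}.$$
Here $I(v)$ is a set of at most two nodes other than $v$, and each node lies in at most two of the sets $I(v)$.

**Lemma 2.** *For all constants $k,\Lambda,\alpha,\delta>0$ there are constants $m,\alpha',\delta'>0$ with the following property. Finding an $(\alpha,\delta)$-fixed point of a $(k,\Lambda)$-local map reduces to finding an $(\alpha',\delta')$-fixed point of a subtraction circuit with denominator $m$.*

*Proof.* Let $\Delta=\lceil2k/\delta\rceil$. At most $\delta N/2$ coordinates are read by more than $\Delta$ of the functions $F_v$. Fix these coordinates to zero and give up their equations.

Subtraction nodes compute constants and $1-a$. They therefore also compute
$$[a+b]=1-(1-a-b)_+,\qquad(a-b)_+=(1-(1-a)-b)_+,$$
and from these $\max(a,b)=[(a-b)_++b]$ and $|a-b|$. Double negation makes a fresh copy of a node, so the restrictions on the sets $I(v)$ can be met using trees of copies.

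Assume that $\Lambda$ is an integer, and take $m\ge2(2\Lambda+1)/\alpha$. For a remaining function $f=F_v$, put
$$f^*(z)=\max_g\Big(\tilde f(g)-\big[\Lambda\|z-g\|_\infty\big]\Big)_+.$$
Here $g$ ranges over the grid of step $1/m$ in the arguments of $f$, and $\tilde f(g)$ is $f(g)$ rounded down to a multiple of $1/m$. Every term is at most $f(z)$. The term of the nearest grid point is at least $f(z)-(2\Lambda+1)/m$. So $|f^*-f|\le\alpha/2$.

The *module* of $v$ is an acyclic subtraction circuit for $f^*$, followed by a tree that supplies $\Delta$ copies of its output to the modules that read $v$. Each module has at most $s$ nodes, for a constant $s$. Read $z_v$ at the output of the circuit for $f^*$.

Suppose every node is $\alpha'$-accurate in the module of $v$ and in the modules of its arguments. The error at a node is at most $\alpha'$ plus the errors at its inputs. So $|z_v-f^*(z)|\le3^{(k+1)s}\alpha'$, and we choose $\alpha'$ to make this at most $\alpha/2$. An inaccurate node affects at most $\Delta+1$ coordinates, so $\delta'=\delta/(2s(\Delta+1))$ suffices. ∎

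**Lemma 3.** *Consider three problems: GCircuit, fixed points of local maps, and fixed points of subtraction circuits. Each of them, with any positive constant parameters, reduces to each of the others with suitable positive constant parameters.*

*Proof.* Consider $(\alpha,\delta)$-GCircuit. We may assume $\alpha<1/2$, since otherwise the value $1/2$ satisfies every gate. Let $\phi(t)=[(t-\alpha)/(1-2\alpha)]$. The targets of the comparison, or, and, and not gates extend to the Lipschitz functions
$$\big[\tfrac12+\tfrac{b-a}{2\alpha}\big],\qquad\phi(\max(a,b)),\qquad\phi(\min(a,b)),\qquad1-\phi(a).$$
The other targets are already Lipschitz. Delete isolated nodes, and put $F_v=0$ for nodes that are not outputs. This gives a local map with at most three coordinates per gate. Any $(\alpha,\delta/3)$-fixed point of it solves the circuit.

Lemma 2 passes from local maps to subtraction circuits.

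Finally, a subtraction node is simulated by three gates: the constant $c_v$, the truncated sum of the inputs, and their difference. With fewer than two inputs, the second gate is a copy or the constant zero. A solution of $(\alpha/3,\delta/3)$-GCircuit then gives an $(\alpha,\delta)$-fixed point. ∎

## 5. Markets for subtraction circuits

### 5.1 Construction

Fix a subtraction circuit with $N$ nodes and denominator $m$. Two nodes are *adjacent* if one is an input of the other. Each node has at most four neighbors, and distances refer to this graph. Let $o_v\le2$ be the number of nodes that have $v$ as an input.

Let $A\ge100$ and $K$ be integers, to be chosen later. Put
$$P=20A,\qquad M=10mAK^2,\qquad T_v=0.8-0.2\,|I(v)|+0.1\,c_v.$$
Note that $T_v\ge0.4$ and $T_v+|I(v)|\le2.5$.

Each node $v$ has a *block* of goods and agents. The goods are:

- $MK^2$ copies of a luxury good $L_v$;
- $0.8M/A$ copies of a high-priced good $H_v$;
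- $(0.2+o_v)M$ copies of a cheap good $C_v$.

Every agent of the block has utility $1$ for $L_v$. The *main* agents have the following types.

| Type | Number | Other positive utilities |
|---|---|---|
| floor | $M$ | $1/25$ for $H_v$ |
| coupler | $T_vM$ | $1/2$ for $H_v$, and $1/(2A)$ for $C_v$ |
| reader of $u$, for each $u\in I(v)$ | $M$ | $1/2$ for $H_v$, and $5/A$ for $C_u$ |

The block also has three kinds of auxiliary agents.

- There are $PMK^2$ *base* agents, who value only $L_v$.
- For each neighbor $u$ of $v$ there is one *link* agent. Her only other positive utility is $1-1/K$ for $L_u$.
- For each main type there are $K-1$ *chain* agents. The $k$-th has the utilities of that type, with all entries except those for $L_v$ multiplied by $k/K$.

All these counts are integers, and every block has more agents than goods. We add null goods to make the two sides equal. For fixed $m,A,K$, the market has bounded degree and $n=O(N)$ agents.

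The intended behavior is as follows. Couplers tie the price of $C_v$ to that of $H_v$. A reader of $u$ buys almost a full unit of $C_u$ and spends what is left on $H_v$, which performs the subtraction. Floor agents keep the price of $H_v$ from falling below a threshold, which takes the positive part.

### 5.2 Exact local equilibria

We first study the main agents alone, under equal budgets. Divide all populations and supplies by $M$. Suppose we are given prices $\pi\ge0$. Suppose also that each main type has a *purchase*, meaning a nonnegative vector on the goods it values, with sum at most $1$.

Call a node $w$ *balanced* if the following hold.

1. $\pi(L_w)=P$.
2. The purchase of each main type of $w$ costs exactly $1$, and it maximizes utility among purchases of cost at most $1$.
3. The total demand for each of $H_w$ and $C_w$ is at most its supply, with equality if its price is positive.

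**Lemma 4.** *Suppose all nodes within distance $3$ of $v$ are balanced. Put $z_w=[10(\pi(H_w)/A-0.8)]$. Then $|z_v-F_v(z)|\le160/A$.*

*Proof.* Write $y_w=\pi(H_w)/A$ and $r_w=\pi(C_w)$. Call a good the *best buy* of a type if it is the unique good with the largest ratio of utility to price, where price zero gives ratio $\infty$.

If the best buy costs at least $1$, the type buys only that good. If it costs less than $1$, the quantities purchased sum to $1$. To see both facts, drop the constraint that the sum is at most $1$. The resulting program either has the unique solution of spending everything on the best buy, or is unbounded. An optimal purchase with sum below $1$ would be optimal for this program too.

*Step 1. At a balanced node, $0.8\le y_w<4$. If $y_w>0.8$, floor agents buy no $H_w$.*

If $y_w<0.8$, then $H_w$ is the best buy of the floor agents. They demand either $1/(Ay_w)$ of it or at least $1-1/P$ of it. Both amounts exceed the supply $0.8/A$.

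If $y_w>0.8$, their best buy is $L_w$. Then only couplers and readers pay for $H_w$, so $0.8y_w\le T_w+|I(w)|\le2.5$.

*Step 2. At a balanced node, couplers and readers buy no $L_w$ and at most $2/A$ of $H_w$.*

By Step 1, a purchase contains at most $1/(0.8A)\le2/A$ of $H_w$ and $L_w$ together. Suppose it contains some $L_w$. Replace a small amount $t$ of it by $5t$ of $H_w$. If the sum was $1$, also remove $4t$ of the cheap good. The cost does not rise, and utility rises by at least $-t+2.5t-20t/A>0$. This contradicts optimality.

*Step 3. At a balanced node, $r_w\le y_w$.*

Otherwise $H_w$ is the couplers' best buy, and they buy nothing else. Then $C_w$ has positive price and demand at most $o_w$, which is less than its supply.

*Step 4. Let $u\in I(w)$, with both nodes balanced. A reader of $u$ at $w$ spends between $(1-r_u)_+$ and $(1-r_u)_++2/A$ on $H_w$. If $r_u<1$, she buys at least $1-2/A$ of $C_u$.*

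Her ratio for $C_u$ exceeds $5/(4A)$, while her other ratios are at most $1/(1.6A)$. So $C_u$ is her best buy. If $r_u\ge1$, she buys only $C_u$. Otherwise her quantities sum to $1$, and Step 2 gives both claims.

*Step 5. Within distance $2$ of $v$, we have $r_w\ge\min(y_w,1)\ge0.8$.*

Suppose $r_w<\min(y_w,1)$. Then $C_w$ is the couplers' best buy and costs less than $1$. By Steps 2 and 4, the demand for it is at least $(0.4+o_w)(1-2/A)$. This exceeds the supply $0.2+o_w$.

*Step 6. Within distance $1$ of $v$, we have $r_w=y_w\le0.9+4/A$.*

Let $f_w\ge0$ be the money that floor agents spend on $H_w$. Let $Q_w$ be the total amount of $C_w$ that couplers buy. Since $C_w$ is sold out, $Q_w\ge0.2$. Counting the money spent on $H_w$ gives
$$0.8y_w+r_wQ_w=f_w+T_w+\sum_{u\in I(w)}(1-r_u)_++\theta_w,\qquad0\le\theta_w\le4/A. \tag{2}$$
If $y_w>0.8$, then $f_w=0$, and Step 5 gives
$$0.8y_w+0.2\min(y_w,1)\le T_w+0.2|I(w)|+4/A\le0.9+4/A<1.$$
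So in all cases $y_w\le0.9+4/A<1$. Steps 3 and 5 now give $r_w=y_w$.

*Step 7. The gate equation.*

By Steps 4 and 6, $0.2\le Q_v\le0.2+4/A$. Put $\zeta_w=10(y_w-0.8)$. Equation (2) at $v$ becomes
$$\zeta_v=10f_v+c_v-\sum_{u\in I(v)}\zeta_u+\theta,\qquad|\theta|\le40/A.$$
Since $\zeta_v,f_v\ge0$ and $\zeta_vf_v=0$, this means $\zeta_v=(c_v-\sum_u\zeta_u+\theta)_+$. By Step 6, $|\zeta_w-z_w|\le40/A$ at $v$ and at its inputs. These errors and $\theta$ add up to at most $160/A$. ∎

## 6. Prices and budgets

Let $x$ be any allocation of the constructed market, and let $(w,p,q)$ be given by Lemma 1. In this section $m$ and $A$ are fixed and $K$ is large. Asymptotic notation refers to $K\to\infty$. It is uniform over circuits, allocations, minimizers and nodes.

Put $\xi=K^{-2}$. Call a node $v$ *clean* if
$$\sum_{i\text{ in block }v}(e_i+s_i)+t(L_v)+t(H_v)+t(C_v)\le\xi. \tag{3}$$
The *unit of money* at $v$ is $\mu_v=p(L_v)/P$.

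**Lemma 5.** *Let $v$ be clean. Then:*

1. *No agent in the market holds more than $1/P+\xi$ of $L_v$.*
2. *$p(L_v)\ge1/2$.*
3. *Each base agent of $v$ holds at least $1/P-O(K^{-2})$ of $L_v$ and spends $(1+o(1))\mu_v$.*

*Proof.* Some base agent $i$ holds at most $1/P$ of $L_v$. Her envy is at most $\xi$, which gives the first claim. By (S2), $q_i\le2\xi$. Hence $p(L_v)\ge w_i-q_i\ge1/2$.

Apart from the base agents, only $O(M)$ agents value $L_v$. By (S3), those who do not value it hold at most $2\xi$ of it. So the base agents hold at least $MK^2-O(M)$ in total, and $1/P-O(K^{-2})$ on average. Their holdings differ by at most $\xi$, since their envy is at most $\xi$. The claim about spending follows from (S1). ∎

**Lemma 6.** *If $u$ and $v$ are adjacent and clean, then $\mu_u=(1+o(1))\mu_v$.*

*Proof.* Let $i$ be the link agent of block $v$ who values $L_u$. Comparing her with a base agent of $v$ gives $u_i(x_i)\ge1/P-O(K^{-2})$. By Lemma 5, she gets utility at most $(1-1/K)(1/P+\xi)$ from $L_u$. So she holds at least $1/(PK)-O(K^{-2})$ of $L_v$.

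Since $s_i\le\xi$, her slack on $L_v$ is $O(1/K)$. Thus
$$p(L_v)\le w_i+O(1/K).$$
She holds at most $2/P+2\xi$ of goods that she values, so $q_i\le2\xi$ by (S2). Feasibility at $L_u$ gives
$$(1-1/K)w_i\le p(L_u)+2\xi.$$
As $p(L_u)\ge1/2$, these two bounds yield $p(L_v)\le(1+o(1))p(L_u)$. The link agent of block $u$ gives the reverse bound. ∎

**Lemma 7.** *If $v$ is clean, every main agent $i$ of $v$ has $\beta_i=(1+o(1))\mu_v$ and $w_i\ge(1-o(1))\mu_v$.*

*Proof.* A base, chain or main agent of $v$ has utility at most $1/2$ for every good other than $L_v$. By Lemma 5, her utility in $x$ is at most $2/3$. Apply (1) with $y$ equal to a unit of $L_v$. It shows that her weight is at most $3(p(L_v)+\xi)\le4p(L_v)$.

List a base agent, the chain agents for the type of $i$, and $i$ herself, and number them $0,1,\dots,K$. Their utilities are $u_k=u_0+(k/K)d$, for a vector $d$ with entries in $[0,1/2]$. Put
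$$a_k=u_k(x_k)-u_k(x_{k-1}),\qquad a_k'=u_{k-1}(x_{k-1})-u_{k-1}(x_k).$$
Both are at least $-\xi$, and
$$a_k+a_k'=\frac{d\cdot(x_k-x_{k-1})}{K}.$$
So the number $b_k=a_k+a_k'+2\xi$ is nonnegative and is at least $\max(a_k,a_k')$.

Apply (1) to each of the agents $k-1$ and $k$, with $y$ equal to the other's bundle. This gives
$$|\beta_k-\beta_{k-1}|\le4p(L_v)\,b_k+\xi.$$
The sum of the $b_k$ telescopes and is at most $1/(2K)+2K\xi$. Hence $|\beta_K-\beta_0|=O(p(L_v)/K)$, and Lemma 5 gives the first claim.

Finally, (1) with $y$ equal to a null good gives $w_i\ge w_iu_i(x_i)\ge\beta_i-\xi$. ∎

## 7. Hardness

We decode the prices by
$$z_v=\big[\,10\big(p(H_v)/(A\mu_v)-0.8\big)\big], \tag{4}$$
with $z_v=0$ if $\mu_v=0$.

**Lemma 8.** *For all $m$ and $A\ge100$ there is a $K$ with the following property, for every circuit with denominator $m$ and every allocation. If all nodes within distance $5$ of $v$ are clean, then $|z_v-F_v(z)|\le200/A$.*

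*Proof.* Suppose not, and take a counterexample for every $K$. There are finitely many possibilities for the ball of radius $5$ around $v$, including its constants and degrees. Pass to a subsequence on which this ball is fixed. By Lemma 6, $\mu_w=(1+o(1))\mu_v$ throughout the ball. Put $\pi=p/\mu_v$, and recall that $\mu_v\ge1/(2P)$.

We first show that prices are bounded. Let $g$ be $H_w$ or $C_w$, with $w$ within distance $4$ of $v$. Its supply is a fixed positive multiple of $M$. Its holders fall into three groups.

- Chain agents who value $g$ hold $O(K)=o(M)$ of it.
- By (S3), agents who do not value $g$ hold at most $2P\xi/\pi(g)$ of it.
- Main agents who value $g$ belong to clean blocks in the ball. By Lemma 7, they hold $O(M)/\pi(g)$ of it.

All of $g$ is allocated, so $\pi(g)$ is bounded.

Pass to a further subsequence on which these prices converge. Arrange also that, for each main type in the ball, the average holdings of the goods it values converge. Take these limits as the purchases. We check that every node $w$ within distance $3$ of $v$ is balanced in the limit.

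Condition 1 holds because $\mu_w/\mu_v\to1$.

For condition 2, each purchase costs exactly $1$ by Lemma 7 and (S1). Let $Y$ be any purchase whose cost at the limit prices is at most $1$. Complete it to a bundle with a null good. For each agent $i$ of the type in question, (1) and Lemma 7 give
$$u_i(Y)-u_i(x_i)\le\frac{p\cdot Y-\beta_i+\xi}{w_i}\le o(1).$$
Averaging over the type shows that the limit purchase is optimal.

For condition 3, demand is at most supply because $x$ is an allocation. If the limit price is positive, the first two groups above hold $o(M)$, so equality holds.

The values (4) converge to the values in Lemma 4. So the limit error at $v$ is at most $160/A$. This contradicts the choice of counterexamples. ∎

**Theorem 9.** *For all constants $\alpha,\delta>0$ there are constants $\varepsilon>0$ and $D$ such that $(\alpha,\delta)$-GCircuit reduces to finding a weakly $\varepsilon$-relaxed allocation in a market of degree at most $D$. In particular, it reduces to finding an $\varepsilon$-relaxed PO+EF allocation.*

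*Proof.* By Lemma 3, it suffices to find an $(\alpha',\delta')$-fixed point of a subtraction circuit with denominator $m$, for some constants $\alpha',\delta',m$. Take $A=\max(100,\lceil200/\alpha'\rceil)$, take $K$ from Lemma 8, and build the market. It has constant degree, and $n\le BN$ for a constant $B$.

Given a weakly $\varepsilon$-relaxed allocation $x$, compute $(w,p,q)$ by Lemma 1 and output (4).

Summed over all nodes, the left side of (3) is at most $\sum_ie_i+2G(x)\le3\varepsilon n$. So at most $3\varepsilon BK^2N$ nodes are not clean. Each of them lies within distance $5$ of fewer than $4^6$ nodes. By Lemma 8, all remaining nodes have error at most $\alpha'$. It therefore suffices to take
$$\varepsilon=\frac{\delta'}{3\cdot4^6BK^2}.\qquad∎$$

## 8. A converse for bounded degree

A solution of GCircuit may be wrong on a fraction of the gates, whereas we must bound the envy of every agent. We will withdraw the goods near the errors and restore them gradually as the distance from the errors grows.

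**Theorem 10.** *For all constants $\varepsilon>0$ and $D\ge1$ there are constants $\alpha,\delta>0$ such that finding an $\varepsilon$-relaxed PO+EF allocation in a market of degree at most $D$ reduces to $(\alpha,\delta)$-GCircuit.*

*Proof.* Assume $\varepsilon\le1$. Put $W=\lceil10/\varepsilon\rceil$, $\tau=1/W$ and $\gamma=\tau^2/(10D)$.

*Small markets.* If $n<D/(\gamma\tau)$, we solve the problem directly. For each set $S$ of agent–good pairs, use linear programming to look for two things: a feasible $(w,p,q)$ whose slacks vanish on $S$, and an envy-free allocation supported on $S$. A PO+EF allocation exists [8], so by Lemma 1 both searches succeed for some $S$. The allocation found has zero waste. From now on assume $n\ge D/(\gamma\tau)$.

*A local map.* Take variables $w_i\in[1,W]$ and $p_j,q_i\in[0,W]$. Define
$$\hat x_{ij}=\frac{(w_iu_{ij}-p_j-q_i)_+}{\tau},\qquad\hat\beta_i=\sum_jp_j\hat x_{ij}.$$
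Note that $\hat x_{ij}=0$ unless $i$ values $j$. Consider the map
$$p_j\mapsto p_j+\sum_i\hat x_{ij}-1,\qquad q_i\mapsto q_i+\sum_j\hat x_{ij}-1,\qquad w_i\mapsto w_i+2-\hat\beta_i,$$
with each result projected onto its interval. After rescaling to the unit cube, this map is local, with constants that depend only on $D$ and $\varepsilon$.

Call an agent or a good *settled* if the map moves each of its variables by at most $\gamma$. Let $U$ be the set of unsettled agents and goods. By Lemma 3, a solution of GCircuit with suitable constants yields a point at which
$$(W+1)(D+1)^{W+1}|U|\le\tau n. \tag{5}$$

Settled agents and goods have the following properties.

1. For a settled good, $\sum_i\hat x_{ij}\le1+\gamma$. If $p_j>\gamma$, this sum is at least $1-\gamma$.
2. For a settled agent, $\sum_j\hat x_{ij}\le1+\gamma$. If $q_i>\gamma$, this sum is at least $1-\gamma$.
3. For a settled agent, $\hat\beta_i\le2+\gamma$. If $w_i<W-\gamma$, then $\hat\beta_i\ge2-\gamma$.

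The lower bounds follow directly from the definition of the map. If the upper bound in 1 failed, we would have $p_j\ge W-\gamma$, and the sum would be at most $D\gamma/\tau<1$. The same argument proves 2. If the upper bound in 3 failed, we would have $w_i\le1+\gamma$. But $p_j\le w_i$ whenever $\hat x_{ij}>0$, so then $\hat\beta_i\le(1+\gamma)^2<2$.

By property 2, a settled agent $i$ satisfies
$$w_iu_{ij}\le p_j+q_i+2\tau\quad\text{for all }j. \tag{6}$$
Also $w_iu_{ij}\ge p_j+q_i$ whenever $\hat x_{ij}>0$. Hence, for settled agents $i$ and $k$,
$$w_iu_i(\hat x_k)\le\hat\beta_k+(q_i+2\tau)(1+\gamma),\qquad w_iu_i(\hat x_i)\ge\hat\beta_i+q_i-\gamma W.$$
By property 3, $(\hat\beta_k-\hat\beta_i)/w_i\le\max\{2\gamma,(2+\gamma)/(W-\gamma)\}\le3\tau$. The other terms contribute at most $2\gamma W+2\tau(1+\gamma)\le3\tau$. Thus
$$u_i(\hat x_k)-u_i(\hat x_i)\le6\tau. \tag{7}$$

*The allocation.* Measure distances in the graph that joins each agent to the goods she values. Put
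$$h_j=\big[\tau(\operatorname{dist}(j,U)-1)\big],\qquad x'_{ij}=(1-2\gamma)\,h_j\,\hat x_{ij},$$
with $h_j=1$ at infinite distance. The rows and columns of $x'$ that belong to $U$ are zero. All other row and column sums are at most $1-\gamma$.

Let $\rho_i$ and $\kappa_j$ be the amounts by which row $i$ and column $j$ fall short of $1$. Let $Z=\sum_i\rho_i=\sum_j\kappa_j$, so that $Z\ge\gamma n$. Then
$$x_{ij}=x'_{ij}+\rho_i\kappa_j/Z$$
is an allocation. The added part of any bundle is worth at most $D/(\gamma n)\le\tau$ to any agent.

*Envy.* If agent $i$ is unsettled, then $h_j=0$ for every good that she values. So $e_i\le\tau$.

Let $i$ be settled. The numbers $h_j$ of the goods that she values lie in an interval $[h-2\tau,h]$ with $h\in[0,1]$. For a settled agent $k$, inequality (7) gives
$$u_i(x'_k)-u_i(x'_i)\le(1-2\gamma)h\big(u_i(\hat x_k)-u_i(\hat x_i)\big)+2\tau\le8\tau.$$
For an unsettled agent $k$, we have $x'_k=0$. Hence $e_i\le9\tau\le\varepsilon$.

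*Waste.* Put $q_i'=q_i+2\tau$ for settled agents and $q_i'=W$ for the others. By (6), $(w,p,q')$ is feasible. Since $w_iu_{ij}\ge p_j+q_i$ on the support of $x'$, Lemma 1 gives
$$G(x)\le\sum_jp_j\kappa_j+\sum_i\big(q_i'-q_i(1-\rho_i)\big).$$
Every term is at most $W+1$. By (5), the agents and goods within distance $W+1$ of $U$ contribute at most $\tau n$ in total.

For any other agent or good, all the relevant $h_j$ equal $1$. By properties 1 and 2, such a good contributes at most $3\gamma W\le\tau$, and such an agent contributes at most $2\tau+3\gamma W\le3\tau$. Therefore $G(x)\le5\tau n<\varepsilon n$. ∎

**Corollary 11.** *The following statements are equivalent.*

1. *The PCP conjecture for PPAD holds.*
2. *For some constants $\varepsilon>0$ and $D$, finding a weakly $\varepsilon$-relaxed allocation in markets of degree at most $D$ is PPAD-hard.*
3. *For some constants $\varepsilon>0$ and $D$, finding an $\varepsilon$-relaxed PO+EF allocation in markets of degree at most $D$ is PPAD-hard.*

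*Proof.* Theorem 9 shows that 1 implies 2. Every $\varepsilon$-relaxed PO+EF allocation is weakly $\varepsilon$-relaxed, so 2 implies 3. Theorem 10 shows that 3 implies 1. ∎

## 9. Discussion

Open Problem 1 of [3] remains open as an unconditional statement. By Corollary 11, a hardness proof must either establish the PCP conjecture for PPAD or use markets of unbounded degree. Does Theorem 10 hold for all markets? Our proof uses the degree bound both to make the map local and to limit the effect of each error.

The constant $\varepsilon$ in Theorem 9 is very small, and we obtained $K$ by compactness. On the other side, the factor-two guarantee for Nash bargaining [10] gives additive envy at most $1/2$. It would be interesting to determine the least envy that can be achieved in polynomial time when the waste must be below $\eta n$ for an arbitrarily small constant $\eta$.
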